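\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\HH}{\mathscr H}
\newcommand{\wn}{\widetilde\nabla}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Littlewood--Paley--Stein estimates: a short proof]{A Short Proof of Littlewood--Paley--Stein Estimates for Non-local Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short analytic proof of $L^p$ bounds for the vertical Littlewood--Paley functions of a pure jump Dirichlet form. For $1<p\le2$ we prove the estimate of Li and Wang for every jumping kernel, with constant $\sqrt2/(p-1)$. Their statement for $p>2$ is false, as Gutowski discovered. We give an elementary counterexample that meets all their hypotheses, and we prove the corrected statement: the square function of Meyer type is always bounded, with constant $\sqrt{p/2}$, and the vertical one is bounded under a gradient estimate. Both ranges rest on one lemma, obtained from Jensen's inequality by backward induction. We do not approximate the form, use stochastic calculus, or quote a maximal theorem or a Hardy--Stein identity.
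\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Throughout, $M$ is a locally compact separable metric space and $\mu$ is a Radon measure whose support is $M$. We write $\|\cdot\|_p$ for the norm of the real space $L^p=L^p(M,\mu)$, and put $\langle f,g\rangle=\int_M fg\,d\mu$ and $p'=p/(p-1)$.

Fix a regular Dirichlet form $(D,\F)$ on $L^2$ that has only a jump part:
\begin{equation}\label{form}
D(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))\,J(x,dy)\,\mu(dx),\quad f,g\in\F.
\end{equation}
Here $J$ is a non-negative kernel for which the measure $J(x,dy)\,\mu(dx)$ is symmetric. Let $L\ge0$ be the generator of the form and $P_t=e^{-tL}$ its semigroup. The carr\'e du champ and the modified gradient are given by
\begin{align*}
\Gamma(f)(x)=|\nabla f|^2(x)&=\frac12\int_M (f(x)-f(y))^2\,J(x,dy),\\
|\wn f|^2(x)&=\int_{\{y:\,|f(y)|\le|f(x)|\}}(f(x)-f(y))^2\,J(x,dy).
\end{align*}
We study the two vertical Littlewood--Paley functions
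$$
\HH_\nabla f=\Big(\int_0^\infty|\nabla P_tf|^2\,dt\Big)^{1/2},\qquad
\HH_{\wn}f=\Big(\int_0^\infty|\wn P_tf|^2\,dt\Big)^{1/2},
$$
and the square function of Meyer type
$$
Gf=\Big(2\int_0^\infty P_t\Gamma(P_tf)\,dt\Big)^{1/2}.
$$
In the last formula $P_t$ is extended to non-negative measurable functions by monotone limits. Our aim is a short, self-contained proof of the following result.

\begin{theorem}\label{main}
Let $(D,\F)$ be any regular Dirichlet form of type \eqref{form}, and let $f\in L^p$.
\begin{itemize}
\item[\rm(i)] If $1<p\le2$, then $\|\HH_{\wn}f\|_p\le\dfrac{\sqrt2}{p-1}\,\|f\|_p$.
\item[\rm(ii)] If $2\le p<\infty$, then $\|Gf\|_p\le\sqrt{p/2}\,\|f\|_p$.
\item[\rm(iii)] If $p=2$, then $\|\HH_\nabla f\|_2\le\|f\|_2/\sqrt2$. If $2<p<\infty$ and there is a constant $K$ with
\begin{equation}\label{GE}
\Gamma(P_tv)\le K\,P_t\Gamma(v),\quad t>0,\ v\in\F,
\end{equation}
then $\|\HH_\nabla f\|_p\le\sqrt{Kp/2}\,\|f\|_p$.
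\end{itemize}
\end{theorem}

The main theorem of Li and Wang \cite[Theorem 1.1]{LW} has two halves. The first is the boundedness of $\HH_{\wn}$ for $1<p\le2$, when $J$ is finite or has a density that is integrable away from the diagonal \cite[Theorems 2.8 and 2.11]{LW}. Part (i) contains it, with no condition on $J$. The second \cite[Theorem 3.4]{LW} asserts that $\HH_\nabla$ is bounded for $2\le p<\infty$ under the following hypotheses:
\begin{itemize}
\item[(A1)] $P_tf(x)$ is jointly continuous in $t>0$ and $x\in M$ whenever $f\in C_c(M)$;
\item[(A2)] the transition probabilities have densities with respect to $\mu$;
\item[(A3)] the semigroup is conservative;
\item[(A4)] for some $\sigma$-finite measure space $(U,\nu)$ and some map $k:M\times U\to M$, the image of $\nu$ under $k(x,\cdot)$ is $J(x,\cdot)$ for $\mu$-a.e.\ $x$.
\end{itemize}
\emph{For $p>2$ this second half is false, and so it cannot be proved as stated.} The error and the first counterexample were found by Gutowski \cite{Gu25}. The proof of \cite[Lemma 3.3]{LW} uses \eqref{GE} with $K=1$ and $v=P_tf$, and this does not follow from (A1)--(A4). Parts (ii) and (iii) are the corrected statement. They give the bound for $G$ through which the argument of \cite{LW} passes, and they give its conclusion once the missing hypothesis is added. They need none of (A1)--(A4).

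Estimates of this kind originate with Stein \cite{Stein}, who treated $1<p\le2$ by the chain rule, the maximal theorem for semigroups and H\"older's inequality. On complete manifolds this range needs no geometric assumption \cite{CDL}, while for $p>2$ a gradient estimate like \eqref{GE} is sufficient \cite{CD}. Square functions of the type of $G$, and their treatment by martingales, go back to Meyer \cite{Mey}. In the non-local setting, Dungey \cite{Dun} replaced the chain rule on graphs by a pseudo-gradient. Ba\~nuelos, Bogdan and Luks \cite{BBL} treated L\'evy processes. They introduced the modified gradient and showed that $\HH_\nabla$ can be unbounded for $p<2$.

Two earlier arguments address general forms. For $1<p\le2$, Li and Wang use the pseudo-gradient for finite kernels and then pass to the limit by Mosco convergence. Gutowski \cite{Gu25}, whose paper is the closest to this one, removes their conditions on the kernel by means of the general Hardy--Stein identity of \cite{Gu22,GK}. Both arguments quote Stein's maximal theorem. For $p\ge2$, Gutowski bounds $G$ for conservative forms, using the Revuz correspondence for the space-time process and the Burkholder--Davis--Gundy inequality.

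Our contribution is therefore mainly the proof. Lemma \ref{key} shows that an orbit of the semigroup, sampled at discrete times, lies below a backward supersolution of comparable norm. This one elementary fact does the work of both the maximal theorem and the martingale theory. Each range of $p$ then needs a single differentiation in $L^2$, carried out directly on the form \eqref{form}.

The following two examples concern the hypothesis in (iii).

\begin{example}\label{ex1}
For a symmetric pure jump L\'evy process on $\R^d$, condition \eqref{GE} holds with $K=1$. Hence $\|\HH_\nabla f\|_p\le\sqrt{p/2}\,\|f\|_p$ for $2\le p<\infty$.
\end{example}

\begin{example}\label{ex2}
There is a connected weighted graph of bounded degree whose Dirichlet form satisfies {\rm(A1)--(A4)}, and on which $\HH_\nabla$ is unbounded in $L^p$ for every $p\in(2,\infty)$.
\end{example}

Part (i) is proved in Section \ref{s2}. Parts (ii) and (iii) and the two examples are proved in Section \ref{s3}.

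\section{Littlewood--Paley--Stein estimates in the range $1<p\le2$}\label{s2}

Write $\B=L^1\cap L^\infty$ and $u_t=P_tf$. Functions of $(t,x)$ are taken in jointly measurable versions. The proof of Theorem \ref{main} uses only the following basic facts on Dirichlet forms; see \cite[Chapter 1]{FOT}.
\begin{itemize}
\item $P_t$ is symmetric, preserves positivity and contracts each $L^p$, $1\le p\le\infty$. Consequently Jensen's inequality $|P_tv|^r\le P_t(|v|^r)$ holds for $v\in L^r$, $1\le r<\infty$.
\item The semigroup is strongly continuous on $L^p$ for $p<\infty$. For $f\in L^2$, the map $t\mapsto u_t$ is $C^1$ from $(0,\infty)$ to $L^2$, with derivative $-Lu_t$.
\item $\F\cap L^\infty$ is an algebra, and $\varphi(v)\in\F$ if $v\in\F$ and $\varphi$ is Lipschitz with $\varphi(0)=0$.
\end{itemize}

We always pass from $\B$ to $L^p$ in the same way. Given $f\in L^p$, choose $f_j\in\B$ with $\sum_j\|f_j-f\|_p<\infty$. For each $t$ we have $P_tf_j\to P_tf$ outside a $\mu$-null set $N$. By symmetry, $\int_MJ(x,N)\,\mu(dx)=\int_NJ(x,M)\,\mu(dx)=0$. So for any continuous $F\ge0$ on $\R^2$, Fatou's lemma gives
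\begin{equation}\label{fatou}
\int_M F(P_tf(x),P_tf(y))\,J(x,dy)\le\liminf_{j\to\infty}\int_M F(P_tf_j(x),P_tf_j(y))\,J(x,dy)
\end{equation}
for $\mu$-a.e.\ $x$. The same observation on null sets shows that the choice of versions is immaterial in all our integrals.

\subsection{A majorant for the semigroup}

\begin{lemma}\label{key}
Let $1<q<\infty$, $0\le g\in L^q$, $h>0$ and $n\ge1$. There are non-negative functions $w_0,\dots,w_{n+1}\in L^q$ such that
$$
w_k\ge P_{kh}\,g\quad\text{and}\quad w_k\ge P_hw_{k+1}\quad(0\le k\le n),\qquad \|w_0\|_q\le q'\|g\|_q.
$$
\end{lemma}

\begin{proof}
Put $g_k=P_{kh}\,g$ and $w_{n+1}=0$. For $k=n,\dots,0$ define
$$
z_k=\big(P_h(w_{k+1}^q)\big)^{1/q},\qquad w_k=\max\{g_k,z_k\}.
$$
Then $\|z_k\|_q\le\|w_{k+1}\|_q$. Jensen's inequality with exponents $q$ and $q'$ gives
$$
P_hw_{k+1}\le z_k,\qquad P_h(w_{k+1}^{q-1})\le z_k^{q-1}.
$$
Thus only the norm bound remains to be proved.

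For $a\ge0$ the function $s\mapsto s^q-q'as^{q-1}$ has derivative $qs^{q-2}(s-a)$, so its value does not increase when $s\ge0$ is replaced by $\max\{a,s\}$. Therefore
\begin{align*}
E_k:=\|w_k\|_q^q-q'\langle g_k,w_k^{q-1}\rangle
&\le\|z_k\|_q^q-q'\langle g_k,z_k^{q-1}\rangle\\
&\le\|w_{k+1}\|_q^q-q'\langle g_k,P_h(w_{k+1}^{q-1})\rangle=E_{k+1},
\end{align*}
where the last equality is the symmetry of $P_h$. Hence $E_0\le E_{n+1}=0$, and H\"older's inequality yields $\|w_0\|_q^q\le q'\|g\|_q\|w_0\|_q^{q-1}$.
\end{proof}

Stein's maximal inequality follows at once.

\begin{corollary}\label{max}
If $1<p<\infty$ and $f\in L^p$, there is $f^*\in L^p$ such that $\|f^*\|_p\le p'\|f\|_p$ and, for each $t\ge0$, $|P_tf|\le f^*$ a.e.
\end{corollary}

\begin{proof}
Lemma \ref{key} with $q=p$ and $g=|f|$ gives $w_0\ge P_{kh}w_k\ge P_{2kh}|f|$ for $0\le k\le n$. So the functions $\max_{0\le k\le4^j}P_{k2^{-j}}|f|$ have norm at most $p'\|f\|_p$. They increase with $j$, and we let $f^*$ be their limit. Then $|P_tf|\le f^*$ for dyadic $t$, and for all $t$ by strong continuity.
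\end{proof}

\begin{remark}
Lemma \ref{key} is modelled on the proof of the maximal theorem by Rota's dilation and Doob's inequality; see \cite{Rota} and \cite[Chapter IV]{Stein}. The recursion is a variant of the Snell envelope \cite{Snell}, and the function $s^q-q'as^{q-1}$ comes from the proofs of Doob's inequality in \cite{Bur,ABPST}. Averaging $w_{k+1}^q$ instead of $w_{k+1}$ lets the induction run on $M$ itself, for every $q$, without a path space.
\end{remark}

\subsection{Boundedness of $\HH_{\wn}$}

Let $1<p\le2$ and $\varphi(s)=|s|^{p-1}\sgn s$. For a measurable function $v$ set
$$
Q(v)(x)=\int_M\big(v(x)-v(y)\big)\big(\varphi(v(x))-\varphi(v(y))\big)\,J(x,dy).
$$
The integrand is non-negative. Since $\varphi'(s)\ge(p-1)|a|^{p-2}$ for $0<|s|\le|a|$, we have
$$
(p-1)(a-b)^2\le|a|^{2-p}(a-b)(\varphi(a)-\varphi(b))\quad\text{whenever }|b|\le|a|.
$$
With the conventions $0^0=1$ and $0\cdot\infty=0$, it follows that
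\begin{equation}\label{point}
(p-1)\,|\wn v|^2\le|v|^{2-p}\,Q(v).
\end{equation}

The next lemma is one of the two inequalities that make up the Hardy--Stein identity of \cite{BBL,Gu22,GK}. It is the only one we need, and a standard Lipschitz truncation proves it.

\begin{lemma}\label{energy}
For $1<p\le2$ and $f\in L^p$,
$$
\int_0^\infty\|Q(u_t)\|_1\,dt\le\frac2p\,\|f\|_p^p.
$$
\end{lemma}

\begin{proof}
By \eqref{fatou} and Fatou's lemma we may assume $f\in\B$. Let
$$
\varphi_n(s)=\min\{n|s|,|s|^{p-1}\}\sgn s,\qquad\Phi_n(s)=\int_0^s\varphi_n(r)\,dr.
$$
The functions $\varphi_n$ are increasing and $n$-Lipschitz, and they converge pointwise to $\varphi$. Moreover,
$$
0\le\Phi_n(s)\le|s|^p/p,\qquad|\Phi_n(b)-\Phi_n(a)-\varphi_n(a)(b-a)|\le n(b-a)^2/2.
$$
By the last bound, $v\mapsto\int_M\Phi_n(v)\,d\mu$ is $C^1$ on $L^2$ with gradient $\varphi_n(v)$. Hence, for $t>0$,
$$
-\frac d{dt}\int_M\Phi_n(u_t)\,d\mu=\langle Lu_t,\varphi_n(u_t)\rangle=D(u_t,\varphi_n(u_t)).
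$$
Integrating in $t$ gives $\int_0^\infty D(u_t,\varphi_n(u_t))\,dt\le\|f\|_p^p/p$. Write $D$ as in \eqref{form}. The integrand is non-negative, so Fatou's lemma as $n\to\infty$ gives the claim.
\end{proof}

We conclude with Stein's application of H\"older's inequality, in the form
\begin{equation}\label{holder}
\Big(\int_M(a^{2-p}b)^{p/2}\,d\mu\Big)^{2/p}\le\|a\|_p^{2-p}\,\|b\|_1,\qquad a,b\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
By \eqref{point}, Corollary \ref{max} and Fubini's theorem,
$$
(p-1)(\HH_{\wn}f)^2\le(f^*)^{2-p}\int_0^\infty Q(u_t)\,dt\quad\text{a.e.}
$$
Now \eqref{holder} and Lemma \ref{energy} give
$$
(p-1)\|\HH_{\wn}f\|_p^2\le\big(p'\|f\|_p\big)^{2-p}\cdot\frac2p\,\|f\|_p^p\le\frac2{p-1}\,\|f\|_p^2,
$$
because $(p')^{2-p}\le p'$.
\end{proof}

\begin{remark}
For finite kernels, \cite[Theorem 2.8]{LW} also records the fixed-time bound $\||\wn P_tf|\|_p\le c_pt^{-1/2}\|f\|_p$. This too holds for every kernel. As in \cite{LW}, we use for it the analyticity of symmetric sub-Markovian semigroups \cite[Chapter III, Theorem 1]{Stein}, which gives $\|LP_tf\|_p\le A_pt^{-1}\|f\|_p$ for $1<p<\infty$. For $f\in\B$, Fatou's lemma and $|\varphi_n|\le|\varphi|$ yield
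$$
\|Q(u_t)\|_1\le2\liminf_{n\to\infty}\langle Lu_t,\varphi_n(u_t)\rangle\le2\|Lu_t\|_p\|u_t\|_p^{p-1}\le2A_pt^{-1}\|f\|_p^p.
$$
The bound between the outer terms extends to $f\in L^p$ by \eqref{fatou}. Then \eqref{point} and \eqref{holder} give $(p-1)\||\wn P_tf|\|_p^2\le2A_pt^{-1}\|f\|_p^2$.
\end{remark}

\section{Littlewood--Paley--Stein estimates in the range $2\le p<\infty$}\label{s3}

We begin with the familiar formula for the variance of $P_h$. It is standard in the $\Gamma$-calculus \cite{BGL} and is also used in \cite{LW,Gu25}. A weak form suffices here.

\begin{lemma}\label{var}
For $v\in\B$, $0\le\psi\in\B$ and $h>0$,
$$
\big\langle P_h(v^2)-(P_hv)^2,\psi\big\rangle=2\int_0^h\big\langle\Gamma(P_sv),P_{h-s}\psi\big\rangle\,ds.
$$
\end{lemma}

\begin{proof}
The functions $v_s=P_sv$ and $\psi_s=P_{h-s}\psi$ are uniformly bounded. As $L^2$-valued maps they are continuous on $[0,h]$ and $C^1$ on $(0,h)$. Thus $\langle v_s^2,\psi_s\rangle$ is continuous on $[0,h]$, and for $0<s<h$,
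$$
-\frac d{ds}\langle v_s^2,\psi_s\rangle=2\langle Lv_s,v_s\psi_s\rangle-\langle v_s^2,L\psi_s\rangle=2D(v_s,v_s\psi_s)-D(v_s^2,\psi_s).
$$
The right side equals $2\langle\Gamma(v_s),\psi_s\rangle$, by \eqref{form}, symmetry and the identity
$$
2(a-b)(a\alpha-b\beta)-(a^2-b^2)(\alpha-\beta)=(a-b)^2(\alpha+\beta).
$$
Integrate over $(0,h)$.
\end{proof}

To estimate $(Gf)^2$ we test it against a function $g$ and replace the orbit of $g$ by the majorant from Lemma \ref{key}. The resulting sum telescopes.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
For $p=2$ we have $Q=2\Gamma$. Since $P_t$ contracts $L^1$, Lemma \ref{energy} gives
\begin{equation}\label{L2}
\|Gf\|_2^2\le2\|\HH_\nabla f\|_2^2\le\|f\|_2^2.
\end{equation}
Let $p>2$, and define $q$ by $q'=p/2$. By duality and the symmetry of $P_t$, it suffices to show that
\begin{equation}\label{dual}
2\int_0^\infty\langle\Gamma(u_t),P_tg\rangle\,dt\le\frac p2\,\|f\|_p^2\,\|g\|_q,\qquad0\le g\in\B.
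\end{equation}
By \eqref{fatou} we may assume $f\in\B$.

Fix $h>0$ and $n\ge1$, and take $w_k$ from Lemma \ref{key}. The functions
$$
V_k=P_h\big(u_{(k-1)h}^2\big)-u_{kh}^2,\qquad k\ge1,
$$
belong to $\B$ and are non-negative by Jensen's inequality. Therefore
\begin{align*}
\sum_{k=1}^n\langle V_k,P_{kh}\,g\rangle\le\sum_{k=1}^n\langle V_k,w_k\rangle
&\le\sum_{k=1}^n\Big(\langle u_{(k-1)h}^2,w_{k-1}\rangle-\langle u_{kh}^2,w_k\rangle\Big)\\
&\le\langle f^2,w_0\rangle\le\frac p2\,\|f\|_p^2\,\|g\|_q.
\end{align*}
Lemma \ref{var} with $v=u_{(k-1)h}$ and $\psi=P_{kh}\,g$ shows that
$$
\langle V_k,P_{kh}\,g\rangle=2\int_{(k-1)h}^{kh}\langle\Gamma(u_t),P_{2kh-t}\,g\rangle\,dt.
$$
Letting $n\to\infty$, we obtain \eqref{dual} with $P_tg$ replaced by $P_{\tau_h(t)}g$, where
$$
\tau_h(t)=2h\lceil t/h\rceil-t\in[t,t+2h].
$$
Fix $t>0$. As $h\to0$, the functions $P_{\tau_h(t)}g$ stay uniformly bounded and tend to $P_tg$ in $L^2$. Since $\Gamma(u_t)\in L^1$, it follows that $\langle\Gamma(u_t),P_{\tau_h(t)}g\rangle\to\langle\Gamma(u_t),P_tg\rangle$. Fatou's lemma in $t$ now gives \eqref{dual}.
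\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
The case $p=2$ is contained in \eqref{L2}. For $p>2$ we double the time, as in \cite{BBL,LW}. If $f\in\B$, then \eqref{GE} with $v=u_t$ gives
$$
(\HH_\nabla f)^2=2\int_0^\infty\Gamma(P_tu_t)\,dt\le2K\int_0^\infty P_t\Gamma(u_t)\,dt=K(Gf)^2.
$$
Apply (ii), and extend the resulting bound to $L^p$ by \eqref{fatou} and Fatou's lemma.
\end{proof}

\begin{remark}
The proof of (ii) is an analytic counterpart of the classical duality argument that bounds the conditional square function of a martingale through Doob's inequality; compare \cite{Gar}. For martingales the best constant is also $\sqrt{p/2}$ \cite{Wang}. We do not claim that the constants in Theorem \ref{main} are optimal.
\end{remark}

It remains to verify the examples.

\begin{proof}[Proof of Example \ref{ex1}]
Here $J(x,B)=\nu(B-x)$ for a symmetric L\'evy measure $\nu$, and $P_t$ commutes with translations. By Jensen's inequality,
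$$
\big(P_tv(x+z)-P_tv(x)\big)^2\le P_t\big[(v(\cdot+z)-v)^2\big](x).
$$
Integration against $\frac12\nu(dz)$ gives \eqref{GE} with $K=1$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
We attach two triangles to each vertex of a half-line. Let $M=\{1,2,\dots\}\times\{0,\pm1,\pm2\}$, with the discrete metric. For each $n$ introduce the following edges, with symmetric weights $c(x,y)$:
\begin{itemize}
\item edges of weight $1$ from $(n,0)$ to $(n+1,0)$ and to the four points $(n,i)$, $i\ne0$;
\item edges of weight $n-1$ from $(n,1)$ to $(n,2)$ and from $(n,-1)$ to $(n,-2)$.
\end{itemize}
All other weights are zero. Put
$$
\mu(\{x\})=\sum_yc(x,y),\qquad J(x,\{y\})=\frac{c(x,y)}{\mu(\{x\})}.
$$
For $n\ge2$, the point $(n,0)$ has mass $6$ and each $(n,i)$ with $i\ne0$ has mass $n$.

The kernel $J$ is a $\mu$-symmetric Markov kernel. Hence \eqref{form} is a regular Dirichlet form with
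$$
\F=L^2,\qquad L=I-J,\qquad P_t=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}J^k.
$$
The series gives (A1) and (A3), and (A2) holds because every point has positive mass. For (A4), take $U=[0,1)$ with Lebesgue measure. Given $x$, split $U$ into intervals of lengths $J(x,\{y\})$, and let $k(x,\cdot)=y$ on the interval belonging to $y$.

For $n\ge2$ define $f_n(n,i)=\sgn i$, and $f_n(m,i)=0$ for $m\ne n$. At $(n,i)$ with $i\ne0$, only the edge to $(n,0)$ contributes to $Lf_n$, and it contributes $(\sgn i)/n$. At $(n,0)$ the contributions cancel, and at all other points they vanish. So $Lf_n=f_n/n$, and $P_tf_n=e^{-t/n}f_n$. Since $\Gamma(f_n)(n,0)=\frac12\cdot\frac46=\frac13$, we find
$$
(\HH_\nabla f_n)^2(n,0)=\frac13\int_0^\infty e^{-2t/n}\,dt=\frac n6,\qquad\|f_n\|_p^p=4n.
$$
Consequently
$$
\frac{\|\HH_\nabla f_n\|_p}{\|f_n\|_p}\ge\frac{6^{1/p}(n/6)^{1/2}}{(4n)^{1/p}}\ge\frac{n^{1/2-1/p}}{\sqrt6},
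$$
which tends to infinity with $n$ for every $p>2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPST} B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer and J.~Temme, A trajectorial interpretation of Doob's martingale inequalities, \emph{Ann. Appl. Probab.} \textbf{23} (2013), 1494--1505.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BBL} R.~Ba\~nuelos, K.~Bogdan and T.~Luks, Hardy--Stein identities and square functions for semigroups, \emph{J. London Math. Soc.} \textbf{94} (2016), 462--478.

\bibitem{Bur} D.~L.~Burkholder, Explorations in martingale theory and its applications, in: \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 1--66.

\bibitem{CD} T.~Coulhon and X.~T.~Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), 1728--1751.

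\bibitem{CDL} T.~Coulhon, X.~T.~Duong and X.-D.~Li, Littlewood--Paley--Stein functions on complete Riemannian manifolds for $1\le p\le2$, \emph{Studia Math.} \textbf{154} (2003), 37--57.

\bibitem{Dun} N.~Dungey, A Littlewood--Paley--Stein estimate on graphs and groups, \emph{Studia Math.} \textbf{189} (2008), 113--129.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Gar} A.~M.~Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{Gu22} M.~Gutowski, Hardy--Stein identity for pure-jump Dirichlet forms, arXiv:2209.13568.

\bibitem{Gu25} M.~Gutowski, Littlewood--Paley estimates for pure-jump Dirichlet forms, arXiv:2506.23328.

\bibitem{GK} M.~Gutowski and M.~Kwa\'snicki, Beurling--Deny formula for Sobolev--Bregman forms, \emph{Nonlinear Anal.} (2025).

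\bibitem{LW} H.~Li and J.~Wang, Littlewood--Paley--Stein estimates for non-local Dirichlet forms, arXiv:1704.02690.

\bibitem{Mey} P.-A.~Meyer, D\'emonstration probabiliste de certaines in\'egalit\'es de Littlewood--Paley, in: \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976.

\bibitem{Rota} G.-C.~Rota, An ``Alternierende Verfahren'' for general positive operators, \emph{Bull. Amer. Math. Soc.} \textbf{68} (1962), 95--102.

\bibitem{Snell} J.~L.~Snell, Applications of martingale system theorems, \emph{Trans. Amer. Math. Soc.} \textbf{73} (1952), 293--312.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies 63, Princeton University Press, 1970.

\bibitem{Wang} G.~Wang, Sharp inequalities for the conditional square function of a martingale, \emph{Ann. Probab.} \textbf{19} (1991), 1679--1688.

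\end{thebibliography}
\end{document}
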